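\documentclass[reqno,twoside,final]{amsart}
\usepackage{amsmath,amstext,amsthm,amsfonts,amssymb}

\newcommand{\Image}{{\operatorname{Im}\,}}
\newcommand{\Char}{{\operatorname{Char}\,}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ssl}{{\operatorname{sl}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Images of multilinear polynomials]{The images of multilinear
polynomials on $3\times 3$ matrices: characteristic $3$ and real coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The L'vov--Kaplansky conjecture predicts that the image of a multilinear
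polynomial on $M_n(K)$ is $\{0\}$, the scalars, $\ssl_n(K)$ or $M_n(K)$.
We prove it for $n=3$, in all degrees, over algebraically closed fields of
characteristic $3$. For a non-central polynomial with real coefficients on
$M_3(\C)$ we show that the image is zero or contains $\ssl_3(\C)$, and that any
matrix of its linear span which it misses is a scalar plus a matrix of rank one.
For trace vanishing polynomials we also prove the conjecture on $M_3(\F_q)$ when
$q\equiv 2\pmod 3$ and $q>5$, with a partial solution on $M_3(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper carries the main theorem of Malev \cite{M} from $2\times2$ to
$3\times 3$ matrices, under hypotheses on the field. The underlying problem is
the conjecture of L'vov and Kaplansky that the image $\Image p$ of a multilinear
polynomial $p$ on $M_n(K)$ is one of the spaces $\{0\}$, $K$ (the scalar
matrices), $\ssl_n$, $M_n$. See \cite{BMRY} for a survey.

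For $n=2$, Kanel-Belov, Malev and Rowen \cite{BMR1} proved the conjecture over
quadratically closed fields. Malev \cite[Theorem 1]{M} proved it over $\R$, and
showed that over every field $\Image p$ is $\{0\}$, is $K$, or contains
$\ssl_2$. He pointed out that his proof stops at $n=2$, and left open the case
of trace vanishing polynomials on $M_3(\R)$.

For larger $n$ there are complete answers when the degree of $p$ is small. Over
$\C$, degree three was treated by Dykema and Klep \cite{DK} and completed by
Vitas \cite{V1}, who also proved the conjecture when $n$ is large in terms of
the degree \cite{V2}.

For $n=3$ and unrestricted degree, the closest earlier result is
\cite[Theorem 2]{BMR2}. Over an algebraically closed field it says that
$\Image p$ is one of the following: $\{0\}$; $K$; $\ssl_3$, possibly without
some matrices of discriminant zero; a Zariski dense subset of $M_3$; the set of
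matrices with scalar cube and trace zero; or the set of sums of these with
scalars. In characteristic $3$ it was left open there even whether the scalar
matrices and the matrices $cI+e_{12}$ are values of every non-central
non-identity \cite[Remark 8]{BMR2}.

Our main result is the following (see \S\ref{prelim} for notation).

\begin{theorem}\label{main}
Let $K$ be algebraically closed, and let $p$ be a multilinear polynomial
evaluated on $M_3(K)$.
\begin{enumerate}
\item[(a)] If $\Char K=3$, then $\Image p$ is $\{0\}$, $K$, $\ssl_3$ or $M_3$.
\item[(b)] Let $\Char K\ne 3$, and let the coefficients of $p$ lie in a subfield
with no primitive cube root of unity (for instance, $K=\C$ and $p$ is real).
Then $\Image p$ is $\{0\}$ or $K$, or $\ssl_3\subseteq\Image p$. If this
inclusion is strict, then every matrix outside $\Image p$ is a scalar plus a
matrix of rank one, and $\Image p$ contains either all diagonalizable matrices
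or all non-diagonalizable matrices.
\end{enumerate}
\end{theorem}

To our knowledge, part (a) is the first case of the conjecture with $n\geq 3$
to be settled for all polynomials. Part (b) replaces ``dense in $M_3$'' by an
explicit exceptional set of codimension $3$. We also obtain results over fields
that are not algebraically closed.

\begin{theorem}\label{nonclosed}
Let $p$ be a multilinear polynomial which is trace vanishing on $M_3(K)$ and is
not an identity of $M_3(K)$.
\begin{enumerate}
\item[(a)] If $K=\F_q$ with $q\equiv 2\pmod 3$ and $q>5$, then
$\Image p=\ssl_3$.
\item[(b)] If $K=\R$, then $\Image p$ contains every $A\in\ssl_3$ with
$\tr (A^2)\geq 0$. If moreover $p$ is not an identity of $M_2(\R)$, then
$\Image p=\ssl_3$.
\end{enumerate}
\end{theorem}

\begin{rem}
The cyclic shift $\chi$ and the counting of indices modulo $3$ used below come
from \cite{BMR2}; for the language of gradings in this problem see also
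\cite{CM}. The trace vanishing case of Theorem \ref{main}(b) can be assembled
from \cite[Remarks 5 and 7]{BMR2}, so the new content of (b) concerns the other
polynomials. Comparing two substitutions that differ in as few places as
possible is an idea of \cite{M}.
\end{rem}

\section{Definitions and basic preliminaries}\label{prelim}

\begin{definition}
A {\it multilinear} polynomial is an expression
$$p=\sum_{\sigma\in S_m}c_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)},
\qquad c_\sigma\in K.$$
On $M_3=M_3(K)$ we call $p$ an {\it identity} if all its values are zero,
{\it central} if they are scalar and not all zero, and {\it trace vanishing} if
they lie in $\ssl_3$. By multilinearity these properties are unaffected by
extending $K$.
\end{definition}

The set $\Image p$ is closed under conjugation and under multiplication by
scalars. Given a tuple $x=(x_1,\dots,x_m)$, we write $x[i\mapsto u]$ for the
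tuple in which $u$ takes the place of $x_i$. For a multilinear map $f$, the
linear maps $u\mapsto f(x[i\mapsto u])$ are its {\it partial maps in the $i$-th
variable}. Every derivation $\delta$ of $M_3$ satisfies
\begin{equation}\label{leibniz}
\delta\, p(x)=\sum_{i=1}^m p(x[i\mapsto\delta x_i]).
\end{equation}

We quote two lemmas, valid over every field.

\begin{lemma}[{\cite[Lemmas 4 and 5]{BMR1}}]\label{span}
A value of $p$ on matrix units is diagonal or is a multiple of some $e_{ij}$.
If $p$ is neither an identity nor central, then the linear span of $\Image p$
is $\ssl_3$ or $M_3$, and $e_{ij}\in\Image p$ for $i\neq j$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 3]{M}}]\label{plane}
If a multilinear map has two linearly independent values, then its image
contains a $2$-dimensional subspace.
\end{lemma}

\begin{lemma}\label{rank2}
Let $K$ be infinite, and let $f:V_1\times\dots\times V_m\to K^2$ be a
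multilinear map on finite dimensional spaces whose values span $K^2$. Then some
partial map of $f$ has rank $2$.
\end{lemma}
\begin{proof}
Write $f=(g,h)$. If all partial maps have rank at most $1$, then the rational
function $g/h$ does not depend on any of the $x_i$. It is therefore constant,
and the values of $f$ lie on a line.
\end{proof}

We write the characteristic polynomial of $A\in M_3$ as
$$\lambda^3-\omega_1(A)\lambda^2+\omega_2(A)\lambda-\omega_3(A).$$
The matrix $A$ is {\it nonderogatory} if $I,A,A^2$ are linearly independent.
Nonderogatory matrices with the same characteristic polynomial are similar. Any
other matrix is a scalar plus a matrix of rank at most one, and is either
diagonalizable over $K$ or similar to some $cI+e_{12}$.

\begin{definition}
With indices taken modulo $3$, put
$$R_k=\langle e_{1,1+k},\,e_{2,2+k},\,e_{3,3+k}\rangle,\qquad D=R_0,\qquad
D_0=D\cap\ssl_3.$$
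Then $R_kR_l\subseteq R_{k+l}$. The automorphism
$\chi:e_{ij}\mapsto e_{i+1,j+1}$ of $M_3$ preserves each $R_k$ and fixes
$S=e_{12}+e_{23}+e_{31}$. We apply $\chi$ to tuples termwise, so that
$p(\chi x)=\chi p(x)$. A {\it block} is a product
$B=R_{k_1}\times\dots\times R_{k_m}$, and its {\it degree} is $\sum k_i$ modulo
$3$. We denote the linear span of $p(B)$ by $W_B$. It is a $\chi$-stable
subspace of $R_{\deg B}$.
\end{definition}

\begin{lemma}\label{cyclic}
Let $d\in D$ and $r\in R_1$. Then
$$\omega_1(d+r)=\omega_1(d),\qquad \omega_2(d+r)=\omega_2(d),\qquad
\omega_3(d+r)=\det d+\det r.$$
If $r$ is invertible, then $d+r$ is nonderogatory.
\end{lemma}
\begin{proof}
Expanding the determinant gives
$\det(\lambda I-d-r)=\det(\lambda I-d)-r_{12}r_{23}r_{31}$. For every $\lambda$
the upper right $2\times2$ minor of $\lambda I-d-r$ is $r_{12}r_{23}$. So if $r$
is invertible, all eigenspaces of $d+r$ over the algebraic closure are lines.
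\end{proof}

{\it From now on $p$ is neither an identity nor central, and its coefficients
lie in a subfield $F\subseteq K$ with no primitive cube root of unity.} In
characteristic $3$ one can take $F=K$. A subspace is {\it defined over $F$} if
it is spanned by matrices with entries in $F$, or equivalently is cut out by
linear equations with coefficients in $F$.

\begin{lemma}\label{blocks}
The only $\chi$-stable subspaces of $D$ defined over $F$ are $\{0\}$, $K$,
$D_0$ and $D$. In particular $W_B$ is one of these for each block $B$ of degree
$0$. Some block has $W_B\supseteq D_0$. If $p$ is not trace vanishing, then
some block has $W_B=D$, or else $\Char K\neq3$ and some block has $W_B=K$.
\end{lemma}
\begin{proof}
Under $\chi$, the diagonal matrices over $F$ form the module $F[z]/(z^3-1)$. By
the assumption on $F$, the monic divisors of $z^3-1$ are $1$, $z-1$, $z^2+z+1$
and $z^3-1$. So there are exactly four submodules, and they give the four
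listed spaces. The spaces $W_B$ with $\deg B=0$ add up to the intersection of
$D$ with the span of $\Image p$. The remaining claims follow from Lemma
\ref{span}, since $K\subset D_0$ in characteristic $3$.
\end{proof}

The next lemma is essentially \cite[Lemma 9]{BMR2}. We give a short proof that
covers the fields we need.

\begin{lemma}\label{nilp}
Suppose that $|K|>3$ and that every element of $K$ is a cube. Then $\Image p$
contains all nilpotent matrices, and all nonderogatory matrices with
$\omega_1=\omega_2=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{span}, $e_{12}\in p(B)$ for some block $B$ of degree $1$.
Applying $\chi$, we get $e_{23},e_{31}\in p(B)$. By Lemma \ref{plane}, $p(B)$
contains a plane $c_1r_{12}+c_2r_{23}+c_3r_{31}=0$ of $R_1$. Two of the $c_i$
are both zero or both nonzero. Hence this plane contains a matrix with exactly
two nonzero entries, which is nilpotent of rank $2$. This gives all nilpotent
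matrices.

On $B$, the function $\det p$ is a product of three nonzero multilinear forms.
It has degree at most $3$ in each coordinate, so $p(B)$ contains an invertible
$r\in R_1$. By Lemma \ref{cyclic}, the multiples of $r$ represent the remaining
similarity classes.
\end{proof}

\section{Images of multilinear polynomials}\label{general}

In this section $K$ is algebraically closed, of any characteristic. We first
find the diagonal values of $p$. A multilinear map whose values span $K^3$ need
not be surjective, but its failure to be so has a strong consequence.

\begin{lemma}\label{dim3}
Let $f:V_1\times\dots\times V_m\to K^3$ be a multilinear map on finite
dimensional spaces. Suppose that two linearly independent vectors $w,w'$ are
not values of $f$. Fix $i$, and write the values as $f(u,y)$, where $u\in V_i$
and $y=(y_j)_{j\neq i}$. Then there is a nonzero $v\in K^3$ such that
\begin{equation}\label{axis}
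\det\bigl(f(u,y),f(u',y),v\bigr)=0\qquad\text{for all }u,u',y.
\end{equation}
\end{lemma}
\begin{proof}
Take a basis $(u_a)$ of $V_i$ and form the cross products
$c_{ab}(y)=f(u_a,y)\times f(u_b,y)$. We may assume that they are not all zero.
No partial map of $f$ is onto, so the $c_{ab}$ are proportional over the field
of rational functions in $y$. By unique factorization,
$c_{ab}=\kappa_{ab}\tau$, where the $\kappa_{ab}$ are polynomials and $\tau$ is
a vector of three polynomials without a common factor. Fix a nonzero
$\kappa=\kappa_{ab}$. Since $c_{ab}$ is homogeneous of degree $2$ in each
$y_j$, both $\tau$ and $\kappa$ are homogeneous in $y_j$, say of degrees
$\delta_j$ and $2-\delta_j$.

If $\tau(y)\cdot w=0$ and some $c_{ab}(y)\neq0$, then $w$ lies in the span of
$f(u_a,y)$ and $f(u_b,y)$, and so is a value of $f$. Thus all $c_{ab}$ vanish
wherever $\tau\cdot w$ does. It follows that $\tau\cdot w$ is a nonzero
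polynomial. By the Nullstellensatz, each of its irreducible factors divides the
three coordinates of $\kappa\tau$, and hence divides $\kappa$.

Let $J=\{j:\delta_j>0\}$. For $j\in J$ some irreducible factor of
$\tau\cdot w$ involves $y_j$, so $2-\delta_j>0$. Therefore $\tau\cdot w$ and
$\kappa$ are both linear in $y_j$, and each has exactly one irreducible factor
involving $y_j$. So, up to a nonzero constant, $\tau\cdot w$ is the product of
those irreducible factors of $\kappa$ that involve some $y_j$ with $j\in J$.
The same description holds for $\tau\cdot w'$. Hence $\tau\cdot(w-cw')=0$ for
some $c\in K$, and we take $v=w-cw'$.
\end{proof}

\begin{prop}\label{diagonal}
Let $V=V_1\times\dots\times V_m$, where each $V_i$ is a sum of some of the
spaces $R_0,R_1,R_2$. If $p(V)\subseteq D$, then $p(V)$ is a vector space. In
particular, $p(B)=W_B$ for every block $B$ of degree $0$.
\end{prop}
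\begin{proof}
By Lemma \ref{plane} we may assume that $p(V)$ spans $D$.

We claim that $p(V)$ contains all eigenvectors of $\chi$ in $D$. If
$\Char K\neq 3$, choose bases of the $V_i$ consisting of eigenvectors. The
nonzero values of $p$ on these bases are eigenvectors and span $D$, so they
meet each of the three eigenlines. If $\Char K=3$, then $\chi-1$ is nilpotent
and the only eigenline in $D$ is $K$. Choose $\chi$-stable subspaces
$V_i'\subseteq V_i$ of least total dimension such that $p$ does not vanish on
$V'=\prod V_i'$. By minimality, $p(x)=0$ if $x\in V'$ and some $x_i$ lies in
$(\chi-1)V_i'$. Hence $\chi p(x)=p(\chi x)=p(x)$ on $V'$, and we get a nonzero
scalar value. This proves the claim.

Suppose now that $w\in D\setminus p(V)$. Then $\chi w\notin p(V)$, and
$w,\chi w$ are linearly independent by the claim. By Lemma \ref{rank2} there is
an $i$ such that the induced map $V\to D/K$ has a partial map of rank $2$ in
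the $i$-th variable. Let $P$ be the space of all $v\in D\cong K^3$ satisfying
\eqref{axis} for this $i$ and $f=p|_V$. It is $\chi$-stable and defined over
$F$. It is nonzero by Lemma \ref{dim3}, and $I\notin P$ by the choice of $i$.
Lemma \ref{blocks} leaves only $P=D_0$. Then the partial map
$u\mapsto f(u,y)$ has image $D_0$ for all $y$ in the dense open set where its
rank is at least $2$. This gives $p(V)\subseteq D_0$, a contradiction.
\end{proof}

Next we move off the diagonal. For a block $B$ of degree $0$ and $x\in B$, put
$$r_i(x)=p\bigl(x[i\mapsto Sx_i-x_iS]\bigr)\in R_1.$$
By linearity in $x_i$, we have $p(x)+s\,r_i(x)\in\Image p$ for all $s\in K$.

\begin{lemma}\label{invertible}
Let $Z\subseteq B$ be a $\chi$-stable subset which is irreducible in the
Zariski topology, and on which $p$ takes a non-scalar value. Then there is an
$i$ such that $r_i(x)$ is invertible on a dense open subset of $Z$.
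\end{lemma}
\begin{proof}
By \eqref{leibniz}, $\sum_i r_i(x)=[S,p(x)]$. A diagonal matrix commuting with
$S$ is scalar, so some $r_i$ does not vanish on $Z$. Since
$r_i(\chi x)=\chi r_i(x)$, none of the three coordinates of $r_i$ in $R_1$
vanishes identically on $Z$. By irreducibility, neither does their product
$\det r_i$.
\end{proof}

\begin{lemma}\label{regular}
If some block $B$ has $W_B=D$, then $\Image p$ contains all nonderogatory
matrices. If some block $B$ has $W_B=D_0$, then $\Image p$ contains all
nonderogatory matrices of trace zero.
\end{lemma}
\begin{proof}
Let $A$ be such a matrix, and put $a_k=\omega_k(A)$. By Lemma \ref{nilp} we may
assume $(a_1,a_2)\neq(0,0)$. Let $k\in\{1,2\}$ be least with $a_k\neq0$. Choose
a non-scalar $d^0\in D$ with $\omega_1(d^0)=a_1$, $\omega_2(d^0)=a_2$ and
$\omega_3(d^0)\neq\pm a_3$. By Proposition \ref{diagonal}, $d^0=p(x^0)$ for
some $x^0\in B$. Let $Z$ be an irreducible component through $x^0$ of the zero
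set in $B$ of
$$Q(x)=a_1^2\,\omega_2(p(x))-a_2\,\omega_1(p(x))^2.$$

The set $Z$ is $\chi$-stable. This is clear if $Q=0$, for then $Z=B$. Otherwise
$Z$ is the zero set of an irreducible factor of the $\chi$-invariant polynomial
$Q$. If $Z$ were not stable, this factor would have three pairwise
non-proportional translates under $\chi$, all of the same positive degree in
some $x_j$. But $Q$ has degree $2$ in $x_j$.

By Lemma \ref{invertible} we can now choose $i$ and $x\in Z$ such that
$r=r_i(x)$ is invertible and $d=p(x)$ satisfies
$$\omega_k(d)\neq0,\qquad a_k^3\,\omega_3(d)^k\neq a_3^k\,\omega_k(d)^3.$$
Indeed, these two open conditions hold at $x^0$. All of the conditions, and the
equation $Q(x)=0$, survive a rescaling of $x_1$, so we may assume
$\omega_k(d)=a_k$. Then $\omega_1(d)=a_1$ and $\omega_2(d)=a_2$ because
$Q(x)=0$, while $\det d\neq a_3$. Take $s\neq0$ with $\det d+s^3\det r=a_3$. By
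Lemma \ref{cyclic}, the value $d+sr$ is similar to $A$.
\end{proof}

Outside characteristic $3$, the scalar values and the traceless values may come
from different blocks. We handle this by deforming a nilpotent value.

\begin{lemma}\label{deform}
Suppose that $\Char K\neq3$, that $p$ is not trace vanishing, and that some
block $B$ has $W_B=D_0$. Then $\Image p$ contains every nonderogatory matrix
$A$ of nonzero trace.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be a primitive cube root of unity, and put
$\Omega_\pm=\diag(1,\varepsilon^{\pm1},\varepsilon^{\mp1})$. These two
eigenvectors of $\chi$ form a basis of $D_0$. By Lemma \ref{rank2}, for some
$j$ the map $p|_B$ has a partial map onto $D_0$ in the $j$-th variable. Let $Z$
be the set of pairs $(x^+,x^-)\in B\times B$ that differ only in the $j$-th
place and for which $p(x^\pm)$ is a nonzero multiple of $\Omega_\pm$. The
choices of the other $m-1$ arguments for which the partial map is onto form a
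nonempty open set, and $Z$ is a nonempty open subset of a vector bundle of rank
$4$ over it. So $Z$ is irreducible, and it is clearly $\chi$-stable.

Lemma \ref{invertible}, applied to the first projection of $Z$, gives an $i$
such that $\det r_i(x^+)$ does not vanish identically on $Z$. Since
$\varepsilon\notin F$, there is an automorphism $\gamma$ of $K$ over $F$ with
$\gamma\varepsilon=\varepsilon^{-1}$. The map
$(x^+,x^-)\mapsto(\gamma x^-,\gamma x^+)$ preserves $Z$, and
$r_i(\gamma x)=\gamma r_i(x)$. Hence $\det r_i(x^-)$ does not vanish
identically on $Z$ either. Fix a point of $Z$ where both determinants are
nonzero, and rescale $x_j^\pm$ so that $p(x^\pm)=\Omega_\pm$.

Let $x(z,s)$ be the tuple $(1-z)x^++zx^-$ with $s[S,x_i^+]$ added in the $i$-th
place. Then
$$p(x(z,s))=(1-z)\Omega_++z\Omega_-+s\,r(z),$$
where $r(z)=(1-z)r_i(x^+)+zr_i(x^-)$ if $i\neq j$, and $r(z)=r_i(x^+)$ if
$i=j$. In both cases $r(0)$ and $r(1)$ are invertible. By Lemma \ref{cyclic},
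this value has
$$\omega_1=0,\qquad \omega_2=-3z(1-z),\qquad
\omega_3=(1-z)^3+z^3+s^3\det r(z).$$
The system $\omega_2=\omega_3=0$ has six solutions, given by $z\in\{0,1\}$ and
$s^3\det r(z)=-1$. At each of them the Jacobian is $\pm9s^2\det r(z)\neq0$, and
the value of $p$ is nonderogatory.

Choose a tuple $b$ with $\tr p(b)\neq0$, and put $P(z,s,t)=p(x(z,s)+tb)$. The
polynomial $\tr P$ vanishes at $t=0$, and its coefficient of $t^m$ is
$\tr p(b)$. So
$$\tr P=t^kT(z,s)+(\text{higher powers of }t)$$
with $k\geq1$ and $T\neq0$. Each of $z$ and $s$ occurs in only one argument of
$p$, so $T$ has degree at most $1$ in each of them. If $T$ vanished at all six
solutions, then $T(0,s)$ and $T(1,s)$ would be zero, and so would $T$. Fix a
solution $(z_0,s_0)$ with $T(z_0,s_0)\neq0$.

Put $a_l=\omega_l(A)$, and consider the equations
$$a_1^2\,\omega_2(P)=a_2(\tr P)^2,\qquad a_1^3\,\omega_3(P)=a_3(\tr P)^3.$$
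At $t=0$ they reduce to the system above, up to nonzero constants. By Hensel's
lemma they have a solution $z(t),s(t)\in K[[t]]$ with constant terms $z_0,s_0$.
For this solution $\tr P\neq0$, its coefficient of $t^k$ being $T(z_0,s_0)$.
Also $P$ is nonderogatory, since $I,P,P^2$ are independent modulo $t$. Thus
$a_1P/\tr P$ is similar to $A$ over $K((t))$. The equation $p(x)=A$ therefore
has a solution over an extension of $K$, and by the Nullstellensatz it has one
over $K$.
\end{proof}

\begin{lemma}\label{alternative}
If $\Char K\neq 3$ and $p$ is not trace vanishing, then $\Image p$ contains all
diagonal matrices or all matrices $cI+e_{12}$.
\end{lemma}
\begin{proof}
By Proposition \ref{diagonal} we may assume that no block has span $D$. Using
Lemma \ref{blocks}, choose blocks $B=\prod B_i$ and $B'=\prod B_i'$ with
$W_B=K$ and $W_{B'}\not\subseteq K$, differing in as few places as possible.
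Let $B''$ be any other block with $B_i''\in\{B_i,B_i'\}$ for all $i$. It is
closer to $B$ than $B'$ is, so $W_{B''}\subseteq K$. It is closer to $B'$ than
$B$ is, so $W_{B''}\neq K$. Hence $W_{B''}=\{0\}$.

If $\deg B'=0$, the values of $p$ on $\prod(B_i+B_i')$ span $K+D_0=D$, and
Proposition \ref{diagonal} gives all diagonal matrices.

If $\deg B'\neq0$, choose tuples of matrix units $a\in B$ and $a'\in B'$ with
nonzero values, differing in as few places as possible. Every other tuple $a''$
with $a_i''\in\{a_i,a_i'\}$ has value zero: by minimality if it lies in $B$ or
$B'$, and by the first paragraph otherwise. Substitute $\alpha a_i+\beta a_i'$
in one place where $a$ and $a'$ differ, $a_i+a_i'$ in the other such places,
and $a_i$ elsewhere. The value is $\alpha p(a)+\beta p(a')$. Here $p(a)$ is a
nonzero scalar and $p(a')$ is a nonzero multiple of an off-diagonal matrix
unit, so we obtain all $cI+e_{12}$ up to similarity.
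\end{proof}

\section{The case of characteristic $3$}

One family of matrices is still needed for Theorem \ref{main}(a). To reach it
we use the classical presentation of $M_3$ in characteristic $3$ as a quotient
of the Weyl algebra.

\begin{lemma}\label{transvection}
Let $K$ be any field of characteristic $3$. Then $cI+e_{12}\in\Image p$ for all
$c\in K$.
\end{lemma}
\begin{proof}
The case $c=0$ is in Lemma \ref{span}. By scaling and conjugation, it is then
enough to find one value $e_{13}+cI$ with $c\neq0$.

Put $X=e_{12}+e_{23}$ and $Y=e_{21}-e_{32}$. Then
$$X^2=e_{13},\qquad X^3=Y^3=0,\qquad [X,Y]=\diag(1,-2,1)=I.$$
On the {\it monomials} $X^aY^b$, $0\leq a,b\leq2$, the derivations
$\partial=[\,\cdot\,,Y]$ and $[X,\,\cdot\,]$ act as the formal derivatives in
$X$ and in $Y$. A nontrivial linear relation among the monomials could be
differentiated down to $I=0$, so they form a basis of $M_3$. Give $X^aY^b$ the
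{\it height} $a+b$ and the {\it weight} $a-b$. Weight is the algebra grading in
which $e_{ij}$ has degree $j-i$, and the component of weight $2$ is $KX^2$. Put
$L=\langle I,X,Y\rangle$.

Let $E_h$ be the span of the values of $p$ on tuples of monomials of total
height at most $h$, with $E_{-1}=\{0\}$. The derivation $\partial$ lowers
height. The derivation $[X^2,\,\cdot\,]$ does not raise it, since
$[X^2,Y]=2X$ and $[X^2,Y^2]=4XY-2I$. By \eqref{leibniz},
$$\partial E_h\subseteq E_{h-1},\qquad [X^2,E_h]\subseteq E_h.$$
By Lemma \ref{span} there is a least $h$ with $E_h\not\subseteq L$. Then
$\partial E_h\subseteq L$, which forces
$E_h\subseteq L+\langle X^2,XY,Y^2\rangle$. The map $[X^2,\,\cdot\,]$ preserves
$L$, and modulo $L$ it acts by
$$Y^2\mapsto XY,\qquad XY\mapsto 2X^2,\qquad X^2\mapsto0.$$
Hence $E_h$ contains an element congruent to $X^2$ modulo $L$. Values on tuples
of monomials are homogeneous for the weight, so one of the values spanning
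$E_h$ is a nonzero multiple of $X^2$. Multiplying $p$ by a constant, we may
assume that $p(x)=X^2$ for a tuple $x$ of monomials of total height at most
$h$.

Let $x^{(i)}$ be obtained from $x$ by applying $\partial$ in the $i$-th place,
and $x^{(ij)}$ by applying it in the $i$-th and $j$-th places (twice, if
$i=j$). Their values lie in $E_{h-1}\subseteq L$ and have weights $1$ and $0$.
Thus
$$p(x^{(i)})=\ell_iX,\qquad p(x^{(ij)})=q_{ij}I,\qquad q_{ij}=q_{ji},$$
for some $\ell_i,q_{ij}\in K$. Applying \eqref{leibniz} to $x$ and to $x^{(i)}$
gives
$$\sum_i\ell_i=2,\qquad \sum_jq_{ij}=\ell_i.$$

Let $J=\{i:\ell_i\neq0\}$. There are indices $i,j$, both in $J$ or both outside
$J$, with $q_{ij}\neq0$. For otherwise
$$2=\sum_{i\in J}\ell_i=\sum_{i\in J}\sum_{j\notin J}q_{ij}
=\sum_{j\notin J}\ell_j=0.$$
If $i=j$, then replacing $x_i$ by $x_i+\partial^2x_i$ gives the value
$X^2+q_{ii}I$. If $i\neq j$, then $\ell_i,\ell_j$ are both zero or both nonzero,
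so there are nonzero $s,s'\in K$ with $s\ell_i+s'\ell_j=0$. Replacing $x_i$ by
$x_i+s\,\partial x_i$ and $x_j$ by $x_j+s'\partial x_j$ gives the value
\[X^2+(s\ell_i+s'\ell_j)X+ss'q_{ij}I=e_{13}+ss'q_{ij}I.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identities and central polynomials have the images $\{0\}$ and $K$, so our
standing assumptions apply. By Lemma \ref{blocks}, some block has
$W_B\supseteq D_0$. Proposition \ref{diagonal} and Lemma \ref{regular} show
that $\Image p$ contains all diagonalizable and all nonderogatory matrices of
trace zero. The other matrices of trace zero are similar to $cI+e_{12}$ with
$3c=0$, and are values by Lemmas \ref{span} and \ref{transvection}. Hence
$\ssl_3\subseteq\Image p$, with equality if $p$ is trace vanishing.

Assume that $p$ is not trace vanishing. If $\Char K=3$, then some block has
$W_B=D$. Proposition \ref{diagonal} and Lemmas \ref{regular} and
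\ref{transvection} now cover every similarity class, so $\Image p=M_3$. This
proves (a).

If $\Char K\neq 3$, all scalars are values by Lemma \ref{blocks} and
Proposition \ref{diagonal}. All nonderogatory matrices are values by Lemmas
\ref{regular} and \ref{deform}. Each remaining matrix is a scalar plus a matrix
of rank one, and is diagonalizable or similar to some $cI+e_{12}$. Lemma
\ref{alternative} completes the proof of (b).
\end{proof}

\begin{rem}
We do not prove the full conjecture for $n=3$ when $\Char K\neq3$. We have not
decided whether the exceptions allowed in Theorem \ref{main}(b) occur, nor
removed the hypothesis on the coefficients. Without that hypothesis,
multilinearity and $\chi$-equivariance do not suffice for Proposition
\ref{diagonal}. Indeed, write elements of $D$ as
$x=x_0I+x_+\Omega_++x_-\Omega_-$. The values of the $\chi$-equivariant bilinear
map
$$(x,y)\mapsto x_0y_0I+x_+y_0\Omega_++x_0y_-\Omega_-$$
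span $D$, but do not include $\Omega_++\Omega_-=\diag(2,-1,-1)$.
\end{rem}

\section{Images of trace vanishing polynomials on $3\times3$ matrices over
finite fields and over $\R$}

In this section $K=\R$, or $K=\F_q$ with $q\equiv2\pmod 3$ and $q>5$. In both
cases $K$ has no primitive cube root of unity and every element of $K$ is a
cube. Let $p$ be as in Theorem \ref{nonclosed}. It is not central, because
$\Char K\neq3$, so \S\ref{prelim} applies with $F=K$.

\begin{lemma}\label{family}
There is a map $r:D_0\to R_1$ such that $d+s\,r(d)\in\Image p$ for all
$d\in D_0$ and $s\in K$, and such that $r(d)$ is invertible for all $d\neq0$
outside at most three lines through the origin.
\end{lemma}
\begin{proof}
Take a block $B$ with $W_B=D_0$. Fix a basis of $D_0$, and let $\Delta_j(x,y)$
be the determinant of the pair $p(x)$, $p(x[j\mapsto y])$, where $x$ and
$x[j\mapsto y]$ lie in $B$. Apply Lemmas \ref{rank2} and \ref{invertible} over
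the algebraic closure, the latter with $Z=B$. They give $j$ and $i$ for which
$\Delta_j(x,y)\det r_i(x)$ is a nonzero polynomial. Its degree in each
coordinate is at most $5<|K|$, so it is nonzero at some point $(x,y)$ over $K$.
Fix this point, and put $u=[S,x_i]$.

Now let the $j$-th argument run over $\langle x_j,y\rangle$. The value $d$ of
$p$ runs linearly and bijectively over $D_0$. Let $r(d)$ be the value obtained
from the same tuple by putting $u$ in the $i$-th place. Then $d+s\,r(d)$ is a
value of $p$. If $i=j$, then $r(d)$ is constant and invertible. If $i\neq j$,
then $r$ is linear and $\det r(d)$ is a nonzero binary cubic form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonclosed}]
Let $A\in\ssl_3$ and $a_k=\omega_k(A)$. In the real case assume for now that
$\tr (A^2)=-2a_2\geq0$. By Lemmas \ref{family} and \ref{nilp} we may assume
that $A$ is not diagonalizable over $K$, is nonderogatory, and has $a_2\neq0$.

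Consider the conic $C=\{d\in D_0:\omega_2(d)=a_2\}$. We have
$$\omega_2(\diag(\alpha,\beta,-\alpha-\beta))=-(\alpha^2+\alpha\beta+\beta^2),$$
which is minus the norm form of the quadratic extension of $K$. So $C$ is
infinite if $K=\R$, and has $q+1$ points if $K=\F_q$. If $d\in C$ and
$\det d=a_3$, then $d$ has the characteristic polynomial of $A$. This
polynomial then splits, and has a repeated root because $A$ is not
diagonalizable. Hence there are at most three such $d$. The matrix $r(d)$ is
singular for at most six points of $C$, and for at most three in characteristic
$2$. Since $q\geq11$ for odd $q$ and $q\geq8$ for even $q$, some $d\in C$ has
$\det d\neq a_3$ and $\det r(d)\neq0$. Solve $\det d+s^3\det r(d)=a_3$ for
$s\in K$. By Lemma \ref{cyclic}, the value $d+s\,r(d)$ is similar to $A$. This
proves (a) and the first assertion of (b).

For the last assertion we adapt the continuity argument of \cite[\S4]{M}. On
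the non-nilpotent matrices in $\ssl_3(\R)$ define the continuous function
$$\psi=\frac{\omega_2^3}{|\omega_2|^3+\omega_3^2}.$$
It is invariant under nonzero real scaling. A traceless matrix with
$\omega_2>0$ has distinct eigenvalues, and is determined by $\psi\in(0,1]$ up
to similarity and scaling. So we must show that $\psi$ takes every value
$\theta\in(0,1]$ on $\Image p$. On the upper left corner $M_2(\R)$ the
polynomial $p$ is trace vanishing and nonzero. By \cite[Theorem 1]{M},
$e_{12}-e_{21}$ and $e_{11}-e_{22}$ are values, and there $\psi$ equals $1$ and
$-1$.

Let $0<\theta<1$, and let $F_0$ be the field generated over $\Q$ by the
coefficients of $p$. Perturbing the two substitutions just found, we get tuples
$x,y$ with $\psi(p(x))<\theta<\psi(p(y))$, whose entries, taken together, are
algebraically independent over $F_0$. By Amitsur's theorem
\cite[Theorem 3.2.6]{Row}, the $x_i$ and $y_i$ lie in a division algebra
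$U\subset M_3(\R)$ of degree $3$, whose center consists of scalars and contains
$F_0$ and the characteristic coefficients of all elements of $U$. Put
$A_k=p(y_1,\dots,y_k,x_{k+1},\dots,x_m)$ for $0\leq k\leq m$. As $\omega_2(p)$
is a nonzero polynomial over $F_0$, all $\omega_2(A_k)$ are nonzero. Choose $k$
with $\psi(A_k)<\theta\leq\psi(A_{k+1})$.

All the matrices $A(t)=(1-t)A_k+tA_{k+1}$ are values of $p$. Suppose that
$A(t)$ is nilpotent for some real $t$. Then $\omega_2(A(t))=0$, so $t$ has
degree at most $2$ over the center of $U$. A division algebra of degree $3$
stays a division algebra under such an extension, and hence $A(t)=0$. This
makes $A_k$ and $A_{k+1}$ proportional, contrary to
$\psi(A_k)\neq\psi(A_{k+1})$. Thus $\psi(A(t))$ is continuous on $[0,1]$, and
takes the value $\theta$.
\end{proof}

\begin{rem}
What remains open of Malev's question on $M_3(\R)$ is whether a trace vanishing
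polynomial that is an identity of $M_2(\R)$, but not of $M_3(\R)$, attains the
traceless matrices $A$ with $\tr(A^2)<0$.
\end{rem}

\end{document}
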